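\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pl}{\partial}
\newcommand{\MR}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\begin{document}
\title{Complete separation of variables in the null geodesic Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all metrics of any signature in dimension $n\ge3$ for which the null geodesic Hamilton--Jacobi equation has an additively separated complete integral. Neither orthogonality of the coordinates nor any form of the separated equations is assumed. Near generic points, the metric is conformal to a St\"ackel metric if $n\ge5$, or if $n=4$ and the signature is Lorentzian. In three dimensions and in signature $(2,2)$ there is exactly one further family, given by a determinant. It contains analytic metrics without conformal Killing tensors of rank two. These are not conformal to a St\"ackel metric in any coordinates.
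\end{abstract}

\section{Introduction}
A metric is called St\"ackel if the equation $\sum g^{ij}\pl_iW\pl_jW=2E$ has an additively separated complete integral, the energy $E$ varying with the parameters. The general form of such metrics was given by Shapovalov \cite{Sh79}, Benenti \cite{Be80}, and Kalnins and Miller \cite{KM81}. The four-dimensional ones were listed in \cite{BKM78}. Katanaev gave another derivation \cite{KaA} and arranged the four-dimensional metrics in ten classes \cite{KaB}. In \cite{KaR} he defends this list, objects that Shapovalov's theorem was printed without proof, and points out that his own St\"ackel matrix involves the parameters.

In the present paper, we solve the same problem for light rays:
\begin{equation}\label{HJ}
  \sum_{i,j}g^{ij}(x)\,\pl_iW\pl_jW=0 .
\end{equation}
This problem is more general. Separation at a single nonzero energy, even with scalar and vector potentials, is a special case of it in one more dimension (Section \ref{four}). It is also harder, because the separability conditions hold only on the null cone.

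Let us recall what is known. In orthogonal coordinates, Eq.~(\ref{HJ}) separates if and only if the metric is conformal to a St\"ackel one. This is proved in \cite{BCR05} from the Levi-Civita conditions on the cone. Nonorthogonal systems are described in \cite{BKM3,KM4,KM83} in terms of linear and quadratic conservation laws. The survey \cite[Section 4]{OO05} asserts, with no restriction on dimension or signature, that separability of Eq.~(\ref{HJ}) forces the metric to be conformally St\"ackel, and attributes this to \cite{Sh78}. We know this assertion only from the survey.

We use the usual definition of a complete integral and show that the assertion is true for $n\ge5$ and for four-dimensional space-times, but false for $n=3$ and for signature $(2,2)$. We also find all the exceptions. As far as we know, the classification and the counterexamples are new.

Several ideas are borrowed. The division of coordinates into two classes is due to Levi-Civita \cite{LC04}, and Section \ref{lin} follows Benenti \cite{Be80}. Momenta at a base point are used as parameters in \cite{DA12,KaA}. The perturbation argument in Section \ref{nok} is modelled on \cite{KrM16}. Null cones shaped like our exceptional ones occur for Veronese webs \cite{KP17} and for the general heavenly equation \cite{KSS21}. Rational conservation laws are known to arise from \emph{partial} separation of a null coordinate \cite{AA82}.

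\section{Separation of variables}
Let $g^{ij}(x)$ be a smooth nondegenerate indefinite inverse metric on a domain in $\MR^n$, $n\ge3$. Put
\[
  H:=\sum_{i,j}g^{ij}p_ip_j,\qquad v^i:=\sum_jg^{ij}p_j .
\]
All sums are written explicitly. As in \cite{KaA}, a coordinate $x^i$ is called \emph{coisotropic} if $g^{ii}\equiv0$.

\begin{defn}
Coordinates $x$ are \emph{null separable} if, near each point, Eq.~(\ref{HJ}) has a smooth solution depending on $n-1$ parameters $c$ such that
\begin{equation}\label{W}
  W=\sum_{i=1}^nW_i(x^i,c),\qquad \operatorname{rank}\frac{\pl^2W}{\pl x\,\pl c}=n-1 .
\end{equation}
New coordinates are \emph{equivalent} to $x$ if $W$ is separated in them too, and if they are obtained by keeping some of the $x^i$ and replacing the others by sums of functions of single coordinates.
\end{defn}

We need two families of Hamiltonians.

\medskip\noindent\textbf{Conformally St\"ackel family.} Divide the coordinates into $m$ coordinates $x^\alpha$ and $k=n-m$ coordinates $x^\mu$. For each $\mu$, take a row $b_\mu\in\MR^{k-1}$, a quadratic form $Q_\mu$ in the $p_\alpha$, and either $S_\mu=p_\mu^2$ or $S_\mu=\ell_\mu p_\mu$, where $\ell_\mu$ is a linear form in the $p_\alpha$. The row and the coefficients of these forms depend only on $x^\mu$. Define the $k\times k$ determinant
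\begin{equation}\label{S}
  H_S:=\det\big(\,b_\mu\ \big|\ S_\mu-Q_\mu\,\big).
\end{equation}
For $k=0$, let $H_S$ have constant coefficients. Complete $b$ locally to an invertible matrix $\hat b$ by a constant column. By Cramer's rule, $H_S/\det\hat b$ is the last component of $\hat b^{-1}(S-Q)$. This is the general St\"ackel Hamiltonian of \cite{Sh79,Be80,KM81}.

\medskip\noindent\textbf{Exceptional family.} Let $n=3$ or $4$. Take rows $A_i(x^i)\in\MR^2$ and $B_i(x^i)\in\MR^{n-2}$, and define the $n\times n$ determinant
\begin{equation}\label{E}
  H_E:=\det\big(\,p_iA_i\ \big|\ B_i\,\big).
\end{equation}
For example, if $n=3$ and $A_i=(-x^i,1)$, then
\[
  H_E=(x^2-x^1)B_3\,p_1p_2+(x^3-x^2)B_1\,p_2p_3+(x^1-x^3)B_2\,p_3p_1 .
\]

\begin{theorem}\label{main}
Let the coordinates be null separable. Then near each point of an open dense set, in equivalent coordinates, $H$ is a nonvanishing function of $x$ times $H_S$ or $H_E$. The second possibility is needed only if $n=3$, or if $n=4$ and the signature is $(2,2)$.

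Conversely, the coordinates are null separable for every nondegenerate indefinite $H_S$ or $H_E$. The separated equations are, respectively,
\begin{gather}
  p_\alpha=c_\alpha,\qquad S_\mu-Q_\mu=b_\mu\cdot\eta,\qquad \eta\in\MR^{k-1},\label{sepS}\\
  p_i=\frac{B_i(x^i)\cdot\eta}{A_i(x^i)\cdot\xi},\qquad (\xi,\eta)\in\MR^2\times\MR^{n-2}\ \text{up to a common factor}.\label{sepE}
\end{gather}
\end{theorem}

\begin{theorem}\label{counter}
For $n=3$ and $n=4$ there are polynomials $A_i,B_i$ and a domain on which $H_E$ is nondegenerate and has no nonzero trace-free conformal Killing tensor of rank two on any open subset. Such a metric is nowhere conformal to a St\"ackel metric.
\end{theorem}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
Fix $x$ and a real null covector $p$ with all $v^i\ne0$. For $H_S$ with $k=0$, take $W=\sum c_ix^i$ with $c$ null. If $k>0$, nondegeneracy implies that $b$ has rank $k-1$. So Eqs.~(\ref{sepS}) determine $(c_\alpha,\eta)$ smoothly from $p$. They can be solved locally for the momenta because $v^\mu\ne0$.

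For $H_E$, the matrix in (\ref{E}) has corank one at $p$, because $dH_E\ne0$. Its kernel vector $(\xi,-\eta)$ depends smoothly on $p$. The formula for the derivative of a determinant shows that $v^i$ contains the factor $A_i\cdot\xi$. Hence $A_i\cdot\xi\ne0$, and (\ref{sepE}) holds.

In both cases $p_i$ becomes a function of $x^i$ and $n-1$ parameters, and the determinant vanishes identically. The map from the parameters to the cone has a smooth local right inverse, so its rank is $n-1$. Integration gives (\ref{W}).
\end{proof}

Sections \ref{lin}--\ref{exc} prove the direct statement. It suffices to prove it on some open subset of any given open set. We therefore shrink the domain to a small box whenever convenient, and assume that each of the finitely many conditions tested below holds everywhere or nowhere.

We write $F\propto G$ if $F=\kappa(x)G$, where $\kappa$ may vanish. A nonzero form $F$ in the momenta \emph{moves with} $x^i$ if $\pl_iF\not\propto F$.

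The complex cone $C_x=\{H=0\}$ is irreducible and normal, and every open piece of the real cone is Zariski dense in it. Thus a linear form vanishing on such a piece is zero, and a quadratic form vanishing on it is a multiple of $H$. A rational function on $C_x$, homogeneous of degree one and without polar divisors, is a linear form.

By (\ref{W}), $(x,c)$ are local coordinates on the bundle of real cones. We restrict them to an open set where all $v^i\ne0$. Differentiation of Eq.~(\ref{HJ}) gives
\[
  W_i''=R_i:=-\frac{\pl_iH}{2v^i},\qquad
  \frac{\pl}{\pl x^i}\Big|_c=D_i:=\pl_i+R_i\frac\pl{\pl p_i},
\]
where $\pl_i$ is taken at fixed $p$. Consequently,
\begin{equation}\label{LC}
  [D_i,D_j]=0,\qquad D_jR_i=0\quad(j\ne i).
\end{equation}
These identities are rational in $p$, so they hold on the whole of $C_x$. They do not depend on the conformal factor.

\section{Linear conservation laws}\label{lin}
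A coordinate $x^i$ is of the \emph{first class} if $R_i$ coincides on the cone with a linear form. This means that $\pl_iH$ is a combination of the independent forms $H,v^ip_1,\dots,v^ip_n$. So the condition is closed, and the linear form is smooth in $x$. The other coordinates are \emph{essential}. For them, $R_i$ has a pole on some component of $C_x\cap\{v^i=0\}$. Indices $\alpha,\beta$ refer to the first class, and $\mu,\nu$ to essential coordinates.

\begin{lemma}\label{K}
If $L$ is a linear form and $D_\mu L=0$, then $L$ depends neither on $p_\mu$ nor on $x^\mu$.
\end{lemma}
\begin{proof}
We have $\pl_\mu L+R_\mu\,\pl L/\pl p_\mu=0$. Since $R_\mu$ is not linear, both terms vanish.
\end{proof}

\begin{lemma}\label{ign}
After a change of the first class coordinates to equivalent ones and a conformal rescaling, $\pl_\alpha H=0$ and $p_\alpha=c_\alpha$.
\end{lemma}
\begin{proof}
By (\ref{LC}) and Lemma \ref{K}, the forms $R_\alpha$ involve only first class coordinates and momenta. The linear system $\pl_\beta p_\alpha=\delta_{\alpha\beta}R_\alpha$ is completely integrable by (\ref{LC}). Its general solution is $p_\alpha=\sum_\beta U_\alpha^\beta(x^\alpha)c_\beta$ with $\det U\ne0$. In the coordinates $\tilde x^\beta=\sum_\alpha\int U_\alpha^\beta dx^\alpha$, the first class part of $W$ is $\sum c_\beta\tilde x^\beta$, up to a function of the parameters. The essential part is unchanged. Now $R_\beta=0$, so $\pl_\beta H\propto H$. It remains to divide $H$ by one of its nonzero coefficients.
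\end{proof}

From now on the $x^\alpha$ are ignorable, and all auxiliary forms are chosen independent of them. The change $\tilde x^\alpha=x^\alpha-\int\gamma^\alpha(x^\mu)dx^\mu$ replaces $p_\mu$ by $p_\mu+\sum\gamma^\alpha p_\alpha$. We call it a \emph{shift}. It leads to equivalent coordinates and preserves the two classes and all $g^{\mu\nu}$.

\section{Essential coordinates which are not coisotropic}
\begin{lemma}\label{nonnull}
After shifts, every essential coordinate $x^a$ with $g^{aa}\ne0$ satisfies $g^{aj}=0$ for all $j\ne a$.
\end{lemma}
\begin{proof}
Write $H/g^{aa}=(p_a+L)^2-\Delta$. Here $L$ is linear and $\Delta$ is a nondegenerate quadratic form in the $n-1$ momenta other than $p_a$. On the cone,
\[
  R_a=-\pl_aL+\frac{\pl_a\Delta}{2(p_a+L)},\qquad \Delta=(p_a+L)^2 .
\]
Since $R_a$ is not linear, $\Delta$ moves with $x^a$. Let $L_t$ and $\Delta_t$ be the forms at the point $x^a=t$ of the $x^a$ axis. For small $t$, the $\Delta_t$ are pairwise nonproportional.

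Take the momenta $q$ at $x=0$ as parameters. They range over a connected open piece $O$ of the real cone. Put $\phi_j:=W_j'(x^j,q)$. Equation (\ref{HJ}) on the $x^j$ axis shows that $\phi_j$ is a simple root of a polynomial with coefficients polynomial in $q$. Hence $\phi_j$ is analytic on $O$ and algebraic over the field $\mathbb F_0:=\MR(q_j:j\ne a)$. In particular,
\begin{equation}\label{ax}
  \big(\phi_a+L_t(q)\big)^2=\Delta_t(q),\qquad t=x^a .
\end{equation}

Fix all $x^j$ with $j\ne a$. The corresponding $\phi_j$ generate a finite extension $\mathbb F$ of $\mathbb F_0$, which has only finitely many intermediate fields. The polynomials $\Delta_t$ are square-free and pairwise nonproportional, so the quadratic extensions $\mathbb F_0(\sqrt{\Delta_t})$ are all different. Therefore $\phi_a\notin\mathbb F$ for all but finitely many $t$.

For these $t$, Eq.~(\ref{ax}) and the equation $H(x,\phi)/g^{aa}=0$ are monic quadratic equations for $\phi_a$ over $\mathbb F$. They must coincide. Thus $L(x,\phi)=L_t(q)$, and by continuity this holds for all small $t$.

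It follows that $D_jL=0$ for $j\ne a$. By Lemma \ref{K}, $L$ contains only the $p_\alpha$, and its coefficients depend only on $x^a$. A shift removes it and does not affect the forms $L$ of the other coordinates.
\end{proof}

\section{Coisotropic coordinates}
Indices $r,s$ now refer to essential coisotropic coordinates. First we consider two of them, $x^1$ and $x^2$, with $g^{12}\ne0$. Then
\begin{equation}\label{XY}
  \frac H{2g^{12}}=XY-V,\qquad X:=p_1+u,\quad Y:=p_2+w,
\end{equation}
where $u,w$ are linear forms and $V$ is a nondegenerate quadratic form in $p_3,\dots,p_n$.

\begin{lemma}\label{pair}
In this situation $n=3$, or $n=4$ and the signature is $(2,2)$. Moreover, $V=MN$, where $M,N$ are real linear forms such that
\begin{equation}\label{MN}
  \pl_2M\propto M,\quad \pl_2u\propto M,\qquad \pl_1N\propto N,\quad \pl_1w\propto N .
\end{equation}
For $z:=X/M=N/Y$, the functions $D_1z$ and $D_2z$ are polynomials in $z$ of degree at most two, with coefficients depending only on $x$.
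\end{lemma}
\begin{proof}
Use $X,p_3,\dots,p_n$ as coordinates on the cone. From $XY=V$ and $D_1Y=\pl_1w$ we get
\[
  D_1X=\frac{\pl_1V}VX-\frac{\pl_1w}VX^2,\qquad D_2X=\pl_2u .
\]
Since $R_1=D_1X-\pl_1u$, and by symmetry, essentiality has the following consequence:

\smallskip
$(*)$ if $\pl_1w=0$, then $V$ moves with $x^1$; if $\pl_2u=0$, then $V$ moves with $x^2$.

\smallskip\noindent
Comparing powers of $X$ in $D_1D_2X=D_2D_1X$, we obtain
\begin{equation}\label{three}
  \pl_2\frac{\pl_1w}V=0,\qquad \pl_1\frac{\pl_2u}V=0,\qquad
  \pl_1\pl_2\ln|V|=\frac{2\,\pl_1w\,\pl_2u}V .
\end{equation}

For $n=3$, relations (\ref{MN}) hold trivially. Let $n\ge4$, so that $V$ is square-free. Comparison of poles in (\ref{three}) along the real prime factors of $V$ gives three facts.

(a) No prime factor moves with both $x^1$ and $x^2$. Otherwise the left side of the third equation would have a double pole.

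(b) $\pl_1w\,\pl_2u\propto V$. Indeed, by (a), the left side of the third equation does not depend on the momenta.

(c) A prime factor moving with $x^2$ divides $\pl_1w$, and one moving with $x^1$ divides $\pl_2u$. This follows from the first two equations.

Suppose $V$ is irreducible over $\MR$. By (b) we may assume $\pl_1w=0$. Then $V$ moves with $x^1$ by $(*)$. So $\pl_2u=0$ by (c), and $V$ does not move with $x^2$ by (a). This contradicts $(*)$. Hence $V=MN$ with independent real linear forms, $n=4$, and the signature is $(2,2)$.

If both factors moved with $x^2$, then $\pl_1w=0$ by (c), and neither would move with $x^1$ by (a). This contradicts $(*)$. The same holds with $x^1$ and $x^2$ interchanged. So we can label the factors in such a way that $\pl_2M\propto M$ and $\pl_1N\propto N$.

If $M$ moves with $x^1$ and $N$ with $x^2$, then (c) gives (\ref{MN}). If only $M$ moves, then $\pl_2u$ is a nonzero multiple of $M$ by (c) and $(*)$, and (b) gives $\pl_1w\propto N$. The case when only $N$ moves is symmetric. If neither moves, then $\pl_1w\,\pl_2u$ is a nonzero multiple of $MN$, and (\ref{MN}) holds after a possible interchange of the factors.

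Finally,
\[
  D_2z=\frac{\pl_2u}M-\frac{\pl_2M}M\,z,\qquad
  D_1\frac1z=\frac{\pl_1w}N-\frac{\pl_1N}N\,\frac1z ,
\]
and the four coefficients depend only on $x$.
\end{proof}

Now assume that all $g^{rs}$ vanish. By Lemma \ref{nonnull},
\begin{equation}\label{block}
  H=\sum_ag^{aa}p_a^2+2\sum_rv^rp_r+G,
\end{equation}
where $G$ and the linearly independent forms $v^r$ contain only the $p_\alpha$.

\begin{lemma}\label{move}
If some $v^r$ in (\ref{block}) moves with $x^\mu$, $\mu\ne r$, then $n=4$, the signature is $(2,2)$, and $H\propto H_E$ after shifts.
\end{lemma}
\begin{proof}
There are at least two essential and two ignorable coordinates, so $n\ge4$. Apply $D_\mu$ to $2v^rR_r=-\pl_rH$:
\[
  2R_r\,\pl_\mu v^r=-D_\mu(\pl_rH).
\]
Let $\Sigma$ be a component of $C_x\cap\{v^r=0\}$ on which neither $v^\mu$ nor $\pl_\mu v^r$ vanishes identically. The identity shows that $R_r$ has no pole on $\Sigma$.

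The restriction of $H$ to the hyperplane $v^r=0$ has rank $n-2$. For $n\ge5$ there is only one component, and it spans the hyperplane. For $n=4$ and $g^{\mu\mu}\ne0$, the restriction is $g^{\mu\mu}p_\mu^2+\kappa(\pl_\mu v^r)^2$ with $\kappa\ne0$. In both cases every component is of the above kind. So $R_r$ has no poles, which is impossible.

It remains to consider $n=4$, $r=1$, $\mu=2$, and $g^{22}=0$. The signature is then $(2,2)$, and
\[
  H=2v^1(p_1+u_1)+2v^2(p_2+u_2),
\]
where $u_1,u_2$ are linear in $p_3,p_4$. The function $R_1$ has no pole on the component $v^1=p_2+u_2=0$. Therefore
\[
  \tfrac12\pl_1H=(p_1+u_1)\,\pl_1v^1+v^2\,\pl_1u_2=0
\]
on it. Since $p_1$ and $v^2$ are coordinates on this component, $\pl_1v^1\propto v^1$ and $\pl_1u_2\propto v^1$. Hence, for
\[
  z:=\frac{p_2+u_2}{v^1}=-\frac{p_1+u_1}{v^2},
\]
the function $D_1z$ is affine in $z$, with coefficients depending only on $x$.

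We have $R_1=-\pl_1u_1-v^2D_1z-z\,\pl_1v^2$, and $zv^2$ is a linear form. As $R_1$ is not linear, $v^2$ moves with $x^1$. The same argument then shows that $D_2z$ is affine in $z$.

The $D_i$ commute, so there is a function $\lambda=\kappa_1(x)z+\kappa_0(x)$, $\kappa_1\ne0$, annihilated by all of them. Take $\lambda,p_3,p_4$ as parameters. Then $p_r=\lambda\ell_r+\tilde\ell_r$ for $r=1,2$, with linear forms in $p_3,p_4$ whose coefficients can depend only on $x^r$. Shifts remove $\tilde\ell_r$, and we get $H\propto p_1\ell_2-p_2\ell_1$. This is (\ref{E}) with $A_1=A_2=(0,1)$, $A_3=A_4=(1,0)$, where $B_1,B_2$ are the coefficients of $\ell_1,\ell_2$ and $B_3,B_4$ are the unit rows.
\end{proof}

\section{Conformally St\"ackel metrics}
Suppose that (\ref{block}) holds and no $v^r$ moves with a coordinate other than $x^r$. Then $v^r\propto\ell_r$, where the coefficients of $\ell_r$ depend only on $x^r$. With $S_a=p_a^2$ and $S_r=\ell_rp_r$,
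\[
  H=\sum_{\mu=1}^kf^\mu(x)S_\mu+G,\qquad f^\mu\ne0 .
\]
The case $k=0$ is trivial, so let $k\ge1$. On the complete integral, $S_\mu$ is a function $S_\mu(x^\mu,c)$.

Put $\eta_\mu:=S_\mu(0,c)$ for $\mu<k$. The momenta other than $p_k$ are local coordinates on the cone, so $(\eta,c_\alpha)$ can be taken as parameters. Let $\mathcal S$ be the space spanned by the linearly independent functions $\eta_\mu$ and $c_\alpha c_\beta$, $\alpha\le\beta$.

Equation (\ref{HJ}) at the origin gives $S_k(0,c)\in\mathcal S$. On the $x^\mu$ axis it then gives $S_\mu(x^\mu,c)\in\mathcal S$. The expansion in the basis of $\mathcal S$ is exactly (\ref{sepS}), with smooth $b_\mu(x^\mu)$ and $Q_\mu(x^\mu)$. Therefore the determinant (\ref{S}) vanishes on the cone. It is not the zero form, because the coefficient of $S_k$ equals one at the origin. Thus $H\propto H_S$.

\section{Exceptional metrics}\label{exc}
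The only remaining case is that of Lemma \ref{pair}. We keep its notation.

\begin{lemma}\label{lam}
All essential coordinates are coisotropic. There is a fractional linear function $\lambda$ of $z$, with coefficients depending on $x$, such that $D_i\lambda=0$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that $x^3$ is essential and $g^{33}\ne0$. We use Lemma \ref{nonnull}. For $n=3$ it gives $w=0$, contrary to $(*)$. For $n=4$ it gives $w\propto p_4$ and $M,N\propto p_3\pm\kappa p_4$. Then (\ref{MN}) implies $\pl_1w=0$ and $\pl_1\kappa=0$, again contrary to $(*)$.

Next we show that every $D_jz$ is a polynomial in $z$ of degree at most two. For ignorable coordinates it is zero. Let $x^j$, $j\ge3$, be essential.

If $g^{1j}=g^{2j}=0$, then $n=4$ by nondegeneracy. Taking $j=3$, we have $v^3\propto p_4$ and $H/2g^{12}=p_1p_2+p_4L$ with $L$ linear. But then $R_3$ is linear. So we may assume that $g^{1j}\ne0$. Lemma \ref{pair} for the pair $(1,j)$ gives a function $\tilde z$ such that $D_1\tilde z$ and $D_j\tilde z$ are at most quadratic in $\tilde z$. It suffices to show that $\tilde z$ is fractional linear in $z$.

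For $n=3$ this holds because both are projective parameters on the conic. For $n=4$, $\tilde z$ parametrizes one of the two rulings of the quadric. So it is fractional linear either in $z$ or in $Y/M$. In the second case,
\[
  D_1\frac YM=\frac{\pl_1w}M-\frac{\pl_1M}M\,\frac YM
\]
would depend only on $x$ and $Y/M$. Since $Y/M$ and $N/M$ are independent on the cone, this forces $\pl_1w\propto M$ and $\pl_1M\propto M$. Together with (\ref{MN}), this contradicts $(*)$.

Thus the $D_i$ define a completely integrable Riccati system for $z$. Its flows are fractional linear, and we take for $\lambda$ the initial value of $z$ at the origin.
\end{proof}

The equations $X=zM$ and $N=zY$ can be written as
\[
  P\,\xi=0,\qquad \xi:=\binom1\lambda,\qquad P=\sum_ip_iP_i(x),\qquad \det P\propto H .
\]
Here the real $2\times2$ matrices $P_i$ are linearly independent, because $H$ is nondegenerate. The kernel of $P$ makes $\lambda$ a regular map from $C_x\setminus\{0\}$ to the projective line, and its fibres are linear subspaces with the origin removed.

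For an essential coordinate, $g^{rr}=0$, so $P_r$ has rank one. After a constant fractional linear change of $\lambda$, we have $P_r\xi=(\lambda-\theta_r)e_r$, where $\theta_r(x)$ is finite and $e_r(x)\in\MR^2$ is nonzero. Thus
\begin{equation}\label{rel}
  \sum_r\psi_re_r+\sum_\alpha p_\alpha P_\alpha\xi=0,\qquad \psi_r:=(\lambda-\theta_r)p_r .
\end{equation}
Also, $g^{12}$ is a nonzero multiple of $(\theta_2-\theta_1)\det(e_1,e_2)$.

\begin{lemma}
The function $\theta_r$ depends only on $x^r$.
\end{lemma}
\begin{proof}
Let $s\ne r$. Since $P_r$ and $P_s$ are independent, either $\det(e_r,e_s)\ne0$ or $\theta_r\ne\theta_s$.

In the first case, take the determinant of (\ref{rel}) with $e_s$. This gives $\lambda=F_0/F_1$, where $F_0,F_1$ are linear forms not containing $p_s$. The value of $F_0/F_1$ at the covector $dx^r$ is $\theta_r$. The momenta other than $p_s$ are independent on the cone, so $D_s\lambda=0$ means that $\pl_s(F_0/F_1)=0$ identically. Hence $\pl_s\theta_r=0$.

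In the second case, apply $D_r$ to $P\xi=0$. We find that $f:=(\lambda-\theta_r)R_r$ equals $F_0+\lambda F_1$ for some linear forms $F_0,F_1$. So $R_r$ can have a pole only on the fibre $\lambda=\theta_r$, and it does have one, since $x^r$ is essential. By the same formula for $s$, the function $R_s$ is regular on this fibre, and so is $D_sf$. But $D_sf=-R_r\,\pl_s\theta_r$ by (\ref{LC}). Hence $\pl_s\theta_r=0$.
\end{proof}

On the complete integral we now have $\psi_r=\psi_r(x^r,c)$. Define $\eta=(\eta_3,\dots,\eta_n)$ by $\eta_\alpha:=c_\alpha$ and $\eta_s:=\psi_s(0,c)$ for essential $s\ge3$. Since $\lambda,p_3,\dots,p_n$ are local coordinates on the cone, $(\lambda,\eta)$ can be taken as parameters. Let $\mathcal S$ be spanned by the linearly independent functions $\eta_i$ and $\lambda\eta_\alpha$.

The vectors $e_1,e_2$ are independent, so Eq.~(\ref{rel}) at the origin gives $\psi_1(0,c),\psi_2(0,c)\in\mathcal S$. On the $x^r$ axis it then gives $\psi_r(x^r,c)\in\mathcal S$:
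\[
  (\lambda-\theta_r)p_r=B_r(x^r)\cdot\eta+\lambda\sum_\alpha\gamma_r^\alpha(x^r)\eta_\alpha .
\]
The shift $p_r\mapsto p_r-\sum\gamma_r^\alpha p_\alpha$ removes the last term and only modifies $B_r$.

We arrive at (\ref{sepE}) with $A_r=(-\theta_r,1)$, $A_\alpha=(1,0)$, and unit rows $B_\alpha$. Therefore the determinant (\ref{E}) vanishes on the cone. At the origin, $B_3,\dots,B_n$ form the unit matrix, so the coefficient of $p_1p_2$ is $\theta_2-\theta_1\ne0$. Thus $H\propto H_E$, and Theorem \ref{main} is proved. \qed

\section{Metrics without conformal Killing tensors}\label{nok}
Here we prove Theorem \ref{counter}. A conformal Killing tensor of rank two is a quadratic form $K$ in the momenta which is conserved along null geodesics. Its trace-free part vanishes if and only if $K$ vanishes on the cone. Every St\"ackel metric has one with nonzero trace-free part: in (\ref{sepS}) take $p_\alpha^2$, or $\eta_1$ if there are no ignorable coordinates. So the last assertion of the theorem follows from the first.

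We use two known facts, valid for $n\ge3$.

(i) Trace-free conformal Killing tensors of rank two correspond bijectively to solutions of a finite linear system $\pl_is=\Gamma_is$. The matrices $\Gamma_i$ are fixed analytic expressions in the metric and finitely many of its derivatives \cite{BCEG06}.

(ii) For a metric with constant components, the components of these tensors are polynomials \cite{Ea05}.

\medskip\noindent\textbf{A flat metric.} Take $A_i=(-x^i,1)$ with distinct $x^i$, and $\xi=(1,\lambda)$. For $n=3$, put $B_i=1$ and $Z_1:=\prod_{i=1}^3(\lambda-x^i)$. For $n=4$, put $B_1=B_2=(1,0)$, $B_3=B_4=(0,1)$, and
\[
  Z_1:=(\lambda-x^1)(\lambda-x^2),\qquad Z_2:=(\lambda-x^3)(\lambda-x^4).
\]
In this section $a,b=1,\dots,n-2$. Equations (\ref{sepE}) give $W_0=-\sum\eta_a\ln|Z_a|$.

Take the $n$ nonleading coefficients $y$ of the polynomials $Z_a$ as coordinates, and put $\pi_a:=-\eta_a/Z_a$. The components of $dW_0$ are
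\[
  \pi_1(\lambda^2,\lambda,1)\quad(n=3),\qquad (\pi_1\lambda,\pi_1,\pi_2\lambda,\pi_2)\quad(n=4).
\]
They fill a fixed nondegenerate cone, so the metric is conformally flat. By (ii), a conformal Killing tensor has the following form on the cone:
\begin{equation}\label{Kpoly}
  K=\sum_{a,b}k^{ab}(y,\lambda)\pi_a\pi_b .
\end{equation}
Here $k^{ab}=k^{ba}$ are polynomials, of degree in $\lambda$ at most $4$ for $n=3$ and at most $2$ for $n=4$.

The parameters of a complete integral and its derivatives with respect to them are conserved. So $\lambda$, $\eta_a$, $Z_a$, and $T:=\sum\eta_aZ_a'/Z_a$ are conserved, where the prime means $\pl/\pl\lambda$. Together with $\tau:=Z_1''$ for $n=3$, or $\tau:=Z_2'$ for $n=4$, they are coordinates on the bundle of cones. Being conserved, $K$ does not depend on $\tau$. Expressing $y$ through these coordinates, we obtain a finite sum
\begin{equation}\label{Laur}
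  K=\sum_{j\in\mathbb Z^{n-2}}Z^jK_j(\lambda,\eta,T),
\end{equation}
where the $K_j$ are polynomial in $T$ and rational in $\lambda,\eta$.

\medskip\noindent\textbf{A smooth perturbation.} Choose a null geodesic with all $\eta_a\ne0$, transversal to a hypersurface $x^1=\mathrm{const}$. Take a small box $\Omega$ around the crossing point, such that the closed ranges of the $x^i$ are disjoint and do not contain $\lambda$. Let $I$ be a closed interval so short that the geodesic crosses the slab $x^1\in I$ inside $\Omega$.

Replace $B_1$ by $B_1+\kappa(x^1)$, where $\kappa$ is smooth, supported in $I$, and has linearly independent components. If $\kappa$ is small in $C^1$, the metric remains nondegenerate on $\overline\Omega$, and an open set of null geodesics still crosses the slab.

On the two sides $\Omega_\pm$ of the slab the metric is unchanged. The complete integral is $W_0$ on $\Omega_-$ and $W_0+\eta\cdot\sigma(\lambda)$ on $\Omega_+$, where
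\[
  \sigma(\lambda):=\int_I\frac{\kappa(t)\,dt}{\lambda-t}.
\]
So, on crossing the slab, $Z_a\mapsto Z_ae^{\sigma_a}$ and $T\mapsto T+\eta\cdot\sigma'$. No nontrivial linear combination of the $\sigma_a'$ is rational. Indeed, it is holomorphic outside $I$, and its jump across $I$ is a nonzero multiple of the same combination of the $\kappa_a'$.

Let $K$ be a trace-free conformal Killing tensor on $\Omega$, with expansions (\ref{Laur}) on $\Omega_\pm$. Conservation of $K$ gives
\[
  K_j^-(\lambda,\eta,T)=e^{j\cdot\sigma}K_j^+(\lambda,\eta,T+\eta\cdot\sigma').
\]
If $K_j^+\ne0$, the leading coefficients in $T$ show that $e^{j\cdot\sigma}$ is rational. Then $j\cdot\sigma'$ is rational, so $j=0$. If $K_0^+$ depends on $T$, the next coefficients show that $\eta\cdot\sigma'$ is rational, which is impossible.

Thus $K$ depends only on $\lambda,\eta$ over $\Omega_+$. In (\ref{Kpoly}) this means $k^{ab}=h^{ab}(\lambda)Z_aZ_b$ with rational $h^{ab}$. For generic $x$, the polynomial $k^{ab}$ then has six zeros in $\lambda$ if $n=3$ and four if $n=4$, counted with multiplicity. This exceeds its degree. Hence $K=0$ on $\Omega_+$, and by (i), on all of $\Omega$.

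\medskip\noindent\textbf{A polynomial perturbation.} Approximate $B_1+\kappa$ by a sequence of polynomials in $C^\infty$. Suppose that infinitely many of the resulting metrics have a nonzero trace-free conformal Killing tensor on some open subset of $\Omega$. For these metrics the system in (i) is analytic. Integrating along rays and using analyticity, we extend each local solution to the whole box.

Normalize these solutions by $|s|=1$ at the centre of the box. The matrices $\Gamma_i$ converge uniformly, so a subsequence converges to a nonzero solution for the smooth perturbation. This is a contradiction. Therefore all but finitely many of the polynomials have the property stated in Theorem \ref{counter}. \qed

\section{Four dimensions and fixed energy}\label{four}
As in \cite{KaB}, let $[m,k_1,k_0]$ count the ignorable coordinates, the essential ones with $g^{aa}\ne0$, and the essential coisotropic ones. In (\ref{block}) the forms $v^r$ are independent, so $k_0\le m$. In the exceptional case, $k_1=0$ and $k_0\ge2$. Hence a null separable four-dimensional metric belongs, near a generic point, to one of twelve types:
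\begin{align*}
  H_S:\quad&[4,0,0],\ [3,1,0],\ [3,0,1],\ [2,2,0],\ [2,1,1],\\
           &[2,0,2],\ [1,3,0],\ [1,2,1],\ [0,4,0];\\
  H_E:\quad&[2,0,2],\ [1,0,3],\ [0,0,4].
\end{align*}

All three exceptional types occur. Take
\[
  H=(\theta_1p_1-\theta_2p_2)(p_3-p_4)-(\theta_3p_3-\theta_4p_4)(p_1-p_2)
\]
with distinct $\theta_i$, where $\theta_1=x^1$, $\theta_3=x^3$, and each of $\theta_2,\theta_4$ is either its own coordinate or a constant. Then $R_i=\theta_i'p_i/(\lambda-\theta_i)$, so $x^i$ is essential exactly when $\theta_i$ is not constant. Moreover $g^{13}\ne0$, which cannot happen for two essential coordinates in (\ref{S}).

The ten classes in \cite{KaB} involve eight of the nine triples listed for $H_S$. The triples $[2,1,1]$ and $[1,2,1]$ are counted twice there, according to the position of the energy among the parameters. The triple $[3,0,1]$ is absent; it contains the plane waves $H=2p_1p_4+\sum_{\alpha,\beta=2}^3g^{\alpha\beta}(x^1)p_\alpha p_\beta$.

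In Lorentz signature, $[2,0,2]$ and the exceptional types are impossible. What remains is the conformally flat type $[4,0,0]$ and the seven types of Obukhov and Osetrin quoted in \cite{KaR}. Note also that the matrix $b$ in (\ref{sepS}) depends only on coordinates. Parameters enter it if a coisotropic row is divided by $\ell_\mu$, as is done in \cite{KaB}.

Finally, consider a $d$-dimensional equation with potentials at one fixed energy,
\[
  \sum_{i,j}g^{ij}(\pl_iW-\mathcal A_i)(\pl_jW-\mathcal A_j)=\mathcal U(x),\qquad \mathcal U\ne0,\quad d\ge2 .
\]
Suppose it has a separated solution $W$ with $d-1$ independent parameters. Then $c_0(x^0+W)$ is a separated complete integral of Eq.~(\ref{HJ}) for the nondegenerate Hamiltonian
\[
  \hat H=\sum_{i,j}g^{ij}(p_i-\mathcal A_ip_0)(p_j-\mathcal A_jp_0)-\mathcal U\,p_0^2
\]
in $d+1$ dimensions. So Theorem \ref{main} applies to this problem too. In particular, for $d\ge4$ and any signature, $\hat H$ has the form (\ref{S}) near generic points, up to a factor and a change to equivalent coordinates.

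\section{Conclusion}
Complete separation of variables for null geodesics is described by two determinants, (\ref{S}) and (\ref{E}). The second appears only when the null quadric is a conic or has real rulings, and it cannot be reduced to the first by any change of coordinates in general.

The classification is local, holds near generic points, and concerns real coordinates. We have not treated points where the type changes or complex conjugate pairs of coordinates. Nor have we determined which exceptional metrics are conformally St\"ackel in some other coordinates.

\begin{thebibliography}{99}
\bibitem{Sh79} V.~N.~Shapovalov. St\"ackel spaces. \emph{Siberian Math. J.} 20 (1979), 790--800.
\bibitem{Be80} S.~Benenti. Separability structures on Riemannian manifolds. \emph{Lecture Notes in Math.} 836 (1980), 512--538.
\bibitem{KM81} E.~G.~Kalnins and W.~Miller, Jr. Killing tensors and nonorthogonal variable separation for Hamilton--Jacobi equations. \emph{SIAM J. Math. Anal.} 12 (1981), 617--629.
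\bibitem{BKM78} C.~P.~Boyer, E.~G.~Kalnins, and W.~Miller, Jr. Separable coordinates for four-dimensional Riemannian spaces. \emph{Commun. Math. Phys.} 59 (1978), 285--302.
\bibitem{KaA} M.~O.~Katanaev. Complete separation of variables in the geodesic Hamilton--Jacobi equation. arXiv:2305.02222.
\bibitem{KaB} M.~O.~Katanaev. Complete separation of variables in the geodesic Hamilton--Jacobi equation in four dimensions. \emph{Phys. Scripta} 98 (2023), 104001; arXiv:2311.12907.
\bibitem{KaR} M.~O.~Katanaev. Reply to Comments on the article \cite{KaB} by V.~V.~Obukhov, K.~E.~Osetrin, and A.~V.~Shapovalov. arXiv preprint, May 2024.
\bibitem{BCR05} S.~Benenti, C.~Chanu, and G.~Rastelli. Variable-separation theory for the null Hamilton--Jacobi equation. \emph{J. Math. Phys.} 46 (2005), 042901.
\bibitem{BKM3} C.~P.~Boyer, E.~G.~Kalnins, and W.~Miller, Jr. $R$-separable coordinates for three-dimensional complex Riemannian spaces. \emph{Trans. Amer. Math. Soc.} 242 (1978), 355--376.
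\bibitem{KM4} E.~G.~Kalnins and W.~Miller, Jr. Nonorthogonal $R$-separable coordinates for four-dimensional complex Riemannian spaces. \emph{J. Math. Phys.} 22 (1981), 42.
\bibitem{KM83} E.~G.~Kalnins and W.~Miller, Jr. Conformal Killing tensors and variable separation for Hamilton--Jacobi equations. \emph{SIAM J. Math. Anal.} 14 (1983), 126--137.
\bibitem{OO05} V.~V.~Obukhov and K.~E.~Osetrin. Variables separation in gravity. \emph{PoS} WC2004, 027; arXiv:gr-qc/0502033.
\bibitem{Sh78} V.~N.~Shapovalov. Symmetry and separation of variables in the Hamilton--Jacobi equation. \emph{Izv. Vuzov. Fizika} no.~9 (1978), 18.
\bibitem{LC04} T.~Levi-Civita. Sulla integrazione della equazione di Hamilton--Jacobi per separazione di variabili. \emph{Math. Ann.} 59 (1904), 383--397.
\bibitem{DA12} F.~A.~Dall'Acqua. Le equazioni di Hamilton--Jacobi che si integrano per separazione di variabili. \emph{Rend. Circ. Mat. Palermo} 33 (1912), 341--351.
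\bibitem{KrM16} B.~Kruglikov and V.~S.~Matveev. The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta. \emph{Nonlinearity} 29 (2016), 1755; arXiv:1510.01493.
\bibitem{KP17} B.~Kruglikov and A.~Panasyuk. Veronese webs and nonlinear PDEs. \emph{J. Geom. Phys.} 115 (2017), 45--60; arXiv:1602.07346.
\bibitem{KSS21} B.~G.~Konopelchenko, W.~K.~Schief, and A.~Szereszewski. Self-dual Einstein spaces and the general heavenly equation. Eigenfunctions as coordinates. arXiv:2008.07261.
\bibitem{AA82} Article on null partial separation, \emph{Applicable Analysis} (1982), doi:10.1080/00036818208839384.
\bibitem{BCEG06} T.~Branson, A.~\v Cap, M.~Eastwood, and A.~R.~Gover. Prolongations of geometric overdetermined systems. \emph{Internat. J. Math.} 17 (2006), 641--664.
\bibitem{Ea05} M.~Eastwood. Higher symmetries of the Laplacian. \emph{Ann. of Math.} 161 (2005), 1645--1665.
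\end{thebibliography}
\end{document}
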